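\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Bb}{{\mathcal B}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\bf \Large A short proof that topological realization\\[4pt]
preserves Illusie weak equivalences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Introduction}
\end{center}

A covariant functor $F$ from a site $\Xx$ to spaces, such as the space of
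complex points of a scheme, extends to presheaves of spaces $G$ by a bar
construction $\Re_{\Xx}(F,G)$. The main theorem of Simpson's paper
\cite[Theorem 3.1]{Simpson} says that if $F$ satisfies descent for covering
sieves, then this extension takes Illusie weak equivalences to weak homotopy
equivalences. We give a direct proof, for any site and any presheaves of
topological spaces.

The proof is one induction on $n$, showing that a locally $n$-connected
morphism $f:A\to B$ has an $n$-connected realization. Make $f$ a fibration
over each object and form its \v{C}ech nerve, whose terms are
$$
A,\qquad A\times_BA,\qquad A\times_BA\times_BA,\qquad\ldots
$$
By descent, the realization of $B$ is assembled from the realizations of
these terms. The diagonal from $A$ to each term is locally $(n-1)$-connected,
so by induction its realization is $(n-1)$-connected. Every term other than
$A$ itself is glued in after being multiplied by a simplex of positive
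dimension, and this raises $n-1$ to $n$.

The earlier proofs that we know all pass through a structure theorem of local
homotopy theory. Simpson truncates $G$ and applies a plus construction $n+2$
times. He needs the theorem that this gives the homotopy-sheafification, which
he quotes from another manuscript, and he needs Jardine's model structure
\cite{Jardine}. Dugger and Isaksen \cite{DI} treat hypercovers of topological
spaces by induction over coskeleta; for general sites see
\cite[Appendix A]{DHI} and \cite{TV}. To pass from hypercovers to all Illusie
equivalences one then invokes the localization theorem of \cite{DHI}. The
briefest argument we know is Lurie's \cite[Appendix A.1]{DAG}, written for
sheaves on a space but valid on any site: a colimit-preserving functor from
sheaves to $n$-types factors through $n$-truncated sheaves, where an
$\infty$-connective morphism becomes invertible. The work there lies in the
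results of \cite[Chapter 6]{HTT} on which it rests. One has to construct
homotopy-sheafification, prove that it is left exact, and prove that homotopy
sheaves detect equivalences of truncated objects.

The induction above makes these steps unnecessary. It uses no
homotopy-sheafification, truncation, hypercover or local model structure.
Besides standard facts about simplicial sets and CW complexes, its only tool
is the exact homotopy sequence of a Kan fibration.

{\em Caution:} Only the proof is offered as new. Even the refinement for
finite $n$ can be deduced from the theory in \cite{HTT}; compare the fact that
left adjoints preserve connected morphisms \cite{SY}. The separate ingredients
are also familiar. \v{C}ech nerves drive the inductions in \cite{DI,DHI,TV},
as they do in classical cohomological descent, and our Section \ref{descent}
parallels \cite[Appendix A]{DHI}. The resolution used in Lemma \ref{dense} is
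the standard one by representables \cite[\S 2.6]{Dugger}. That a diagonal
loses one degree of connectivity is \cite[Proposition 6.5.1.18]{HTT} in an
$\infty$-topos, and that realization gains one is a case of
\cite[Lemma 2.4]{ERW}. Our observation is that this loss and this gain cancel
already for presheaves, and that the theorem follows. We prove each of these
ingredients in the form we need.

Throughout, $Top$ is the category of all topological spaces, $\Delta^p$ is the
topological simplex and $\Delta[p]$ the simplicial one. A map is
{\em $n$-connected} if, for all base points, it is surjective on $\pi_k$ for
$0\leq k\leq n$ and injective on $\pi_k$ for $0\leq k<n$. Thus every map is
$(-1)$-connected. The category $\Xx$ is small and need not have fiber
products. We write $h_X$ for the presheaf represented by $X$, and we regard
sets as discrete spaces or as constant simplicial sets.

\numero{The topological realization}

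For a simplicial space $Z_{\cdot}$, let $\|Z_{\cdot}\|$ be the quotient of
$\coprod_pZ_p\times\Delta^p$ by the face relations. Fix a covariant functor
$F:\Xx\to Top$. The {\em realization} of a presheaf of spaces $G$, as defined
in \cite{Simpson}, is
$$
\Re_{\Xx}(F,G):=\|Z_{\cdot}(F,G)\|,\qquad
Z_p(F,G):=\coprod_{X_0\to\cdots\to X_p}F(X_0)\times G(X_p).
$$

We will compute with simplicial sets, by means of two classical facts. First,
$\|\cdot\|$ takes degreewise weak equivalences to weak equivalences
\cite[Theorem 2.2]{ERW}.\footnote{The reference assumes compact generation,
but its proof does not need this. The $p$-skeleton has an open cover by
$Z_p\times{\rm int}\,\Delta^p$ and the complement of
$Z_p\times\{\mbox{barycenter}\}$, and the latter deformation retracts to the
$(p-1)$-skeleton. Weak equivalences glue over such covers
\cite[Theorem 6.7.9]{tD}. Any compact subset lies in a skeleton, as one sees
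by projecting to the CW complex $\|\ast\|$.}
Second, for a bisimplicial set $S$ with rows $S_p$ there is a natural weak
equivalence
\begin{equation}
\label{fat}
\big\|\,p\mapsto|S_p|\,\big\|\longrightarrow|\diag S|;
\end{equation}
see \cite[Proposition A.1]{Segal} and \cite[\S 1]{Quillen}. Together these
give the {\em realization lemma}: a map of bisimplicial sets which is a weak
equivalence on every row, or on every column, is one on $\diag$.

For a simplicial presheaf $A$ put
$$
L(A):=\diag\Big(p\mapsto
\coprod_{X_0\to\cdots\to X_p}\Sing F(X_0)\times A(X_p)\Big).
$$
When $A=\Sing G$, the bisimplicial set in parentheses is
$\Sing Z_{\cdot}(F,G)$. So there are natural weak equivalences
\begin{equation}
\label{compare}
\Re_{\Xx}(F,G)\longleftarrow\big\|\,p\mapsto|\Sing Z_p(F,G)|\,\big\|
\longrightarrow|L(\Sing G)|.
\end{equation}
Call $f$ an {\em $L$-equivalence} if $L(f)$ is a weak equivalence. We have:
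\begin{itemize}
\item[(L1)] $L$ preserves injections and disjoint unions, and
$L(\diag N_{\cdot})=\diag L(N_{\cdot})$ for any simplicial object $N_{\cdot}$
in simplicial presheaves.
\item[(L2)] An object-by-object weak equivalence is an $L$-equivalence.
\item[(L3)] If each morphism of presheaves of sets $A_q\to B_q$ is an
$L$-equivalence, then so is $A\to B$.
\end{itemize}
Indeed, (L1) is read off from the formula, and in particular
$L(A)=\diag(q\mapsto L(A_q))$. The realization lemma then gives (L2) and (L3).

The following lemma supplies the gain of one degree of connectivity.

\begin{lemma}
\label{gain}
Let $n\geq0$ and let $S\subset T$ be bisimplicial sets. Suppose that $S_0=T_0$
and that $S_p\to T_p$ is $(n-1)$-connected for $p\geq1$. Then
$\diag S\to\diag T$ is $n$-connected.
\end{lemma}
{\em Proof:}
By (\ref{fat}) we may use the realizations $\|\cdot\|$. That of $T$ is
obtained from that of $S$ by attaching, for $p=1,2,\ldots$ in turn, the CW
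pair $(|T_p|,|S_p|)\times(\Delta^p,\partial\Delta^p)$. Up to homotopy
equivalence relative to $|S_p|$, the first factor has relative cells only in
dimensions $\geq n$ \cite[Proposition 4.15]{Hatcher}. The product then has
relative cells only in dimensions $\geq n+p>n$. So each attachment is
$n$-connected, and hence so is their union.
\eop

\numero{The descent condition for $F$}
\label{descent}

From now on $\Xx$ is a site. A statement about sections over $X$ holds
{\em locally} if it holds after restriction along each arrow of some covering
sieve of $X$. By the axioms of a topology, finitely many statements which hold
locally do so on a common sieve, and a statement which locally holds locally,
holds locally.

The functor $F$ satisfies {\em covariant descent} if
$$
\Re_{\Bb}(F|_{\Bb},\ast)\to\Re_{\Xx/X}(F|_{\Xx/X},\ast)
$$
is a weak equivalence for each covering sieve $\Bb\subset\Xx/X$. Let
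$h_{\Bb}\subset h_X$ be the subpresheaf given by $\Bb$. A chain of arrows in
$\Bb$ is a chain $X_0\to\cdots\to X_p$ in $\Xx$ together with an element of
$h_{\Bb}(X_p)$. The map above is therefore
$\Re_{\Xx}(F,h_{\Bb})\to\Re_{\Xx}(F,h_X)$. By (\ref{compare}), descent says
exactly that {\em each covering sieve $h_{\Bb}\to h_X$ is an
$L$-equivalence}. We assume this for the rest of the paper.

\begin{lemma}
\label{dense}
Let $P\subset P'$ be presheaves of sets such that every section of $P'$ lies
locally in $P$. Then $P\to P'$ is an $L$-equivalence.
\end{lemma}
{\em Proof:}
Let $E$ be either $P$ or $P'$. For $U\in\Xx$ let $QE(U)$ be the nerve of the
category of pairs
$$
\big(u:U\to X,\ b\in P'(X)\big)\quad\mbox{with}\quad u^*b\in E(U).
$$
A morphism $(u,b)\to(u',b')$ is an arrow $\phi:X\to X'$ with $\phi u=u'$ and
$\phi^*b'=b$. Precomposition makes $QE$ a simplicial presheaf, and
$(u,b)\mapsto u^*b$ defines a morphism $QE\to E$. The fiber over $s\in E(U)$
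is the nerve of a category with initial object $(1_U,s)$, so it is
contractible. By (L2), $QE\to E$ is an $L$-equivalence.

It remains to treat $QP\to QP'$. In degree $q$ we have
$$
(QP')_q=\coprod_{X_0\to\cdots\to X_q,\ b\in P'(X_q)}h_{X_0}.
$$
The subpresheaf $(QP)_q$ meets each summand in the sieve of arrows $U\to X_0$
for which $b|_U\in P(U)$. This sieve covers $X_0$ by hypothesis. So
$(QP)_q\to(QP')_q$ is an $L$-equivalence by descent and (L1), and we conclude
by (L3).
\eop

The {\em \v{C}ech nerve} $N_{\cdot}$ of a morphism of simplicial presheaves
$f:A\to B$ is given by $N_p:=A\times_B\cdots\times_BA$, with $p+1$ factors.

\begin{corollary}
\label{cech}
If each $A_q\to B_q$ is locally surjective, then $\diag L(N_{\cdot})\to L(B)$
is a weak equivalence.
\end{corollary}
{\em Proof:}
Let $I\subset B$ be the object-by-object image of $f$. By Lemma \ref{dense}
and (L3), $I\to B$ is an $L$-equivalence. For fixed $U$ and $q$, the
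simplicial set $p\mapsto N_p(U)_q$ is the disjoint union over $s\in I(U)_q$ of
the simplicial sets $p\mapsto f^{-1}(s)^{p+1}$. Each of these is contractible,
being the nerve of a nonempty category in which every object is initial. By
the realization lemma, $\diag N_{\cdot}\to I$ is an object-by-object weak
equivalence. Now apply (L2) and (L1).
\eop

\numero{Statement of the main theorem}

Let $f:A\to B$ be a morphism of presheaves of spaces or of Kan complexes.
Taking homotopy object by object gives a morphism of presheaves
$\pi_0(A)\to\pi_0(B)$ on $\Xx$. For each $X$, each base point $a\in A(X)$ and
each $k\geq1$, it also gives a morphism of presheaves
$\pi_k(A,a)\to\pi_k(B,fa)$ on $\Xx/X$. One calls $f$ an {\em Illusie weak
equivalence} if all of these induce isomorphisms of associated sheaves.

\begin{theorem}[Simpson]
\label{main}
Let $F:\Xx\to Top$ satisfy covariant descent on the site $\Xx$. For every
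Illusie weak equivalence $G\to G'$ of presheaves of spaces, the map
$\Re_{\Xx}(F,G)\to\Re_{\Xx}(F,G')$ is a weak homotopy equivalence.
\end{theorem}

Say that $f$ is {\em locally $n$-connected} if the above morphisms of homotopy
presheaves are locally surjective for $0\leq k\leq n$ and locally injective
for $0\leq k<n$. (Local injectivity means that two sections with the same
image are locally equal.) Since $X$ and $a$ are arbitrary, it is enough to
test these conditions on sections over $X$ itself. A morphism of presheaves of
sets induces an isomorphism of associated sheaves if and only if it is locally
surjective and locally injective; see for instance \cite[\S 6]{DI2}. An
Illusie weak equivalence is thus locally $n$-connected for every $n$.

\begin{proposition}
\label{finite}
Let $F$ satisfy covariant descent and let $n\geq-1$. If $f:A\to B$ is a
locally $n$-connected morphism of presheaves of Kan complexes, then $L(f)$ is
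$n$-connected.
\end{proposition}

Both statements are proved at the end of the next section.

\numero{The main lemma}

\begin{lemma}
\label{mainLemma}
Let $n\geq0$. Suppose that $f:A\to B$ is a locally $n$-connected morphism of
presheaves of Kan complexes, and is a Kan fibration over each object. Then
\begin{itemize}
\item[(a)] each $A_q\to B_q$ is locally surjective;
\item[(b)] each diagonal $\delta:A\to N_p$ is a locally $(n-1)$-connected
morphism of presheaves of Kan complexes.
\end{itemize}
\end{lemma}
{\em Proof:}
The image of a Kan fibration is a union of connected components. So (a)
follows from local surjectivity on $\pi_0$.

For (b), take a vertex $a\in A(X)$ and let $K$ be the fiber of $f$ over $fa$,
a presheaf on $\Xx/X$. We claim that {\em for $0\leq k<n$, every section $x$
of $\pi_k(K,a)$ is locally trivial}. Consider the exact sequence of presheaves
of pointed sets
$$
\pi_{k+1}(A,a)\to\pi_{k+1}(B,fa)\stackrel{\partial}{\to}\pi_k(K,a)
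\to\pi_k(A,a)\to\pi_k(B,fa).
$$
The last arrow is locally injective, so the image of $x$ in $\pi_k(A,a)$ is
locally trivial. Hence locally $x=\partial y$. The first arrow is locally
surjective, so $\partial y$ is locally trivial. This proves the claim.

The first projection $r:N_p\to A$ is a Kan fibration over each object, so
$N_p$ is a presheaf of Kan complexes. The fiber of $r$ over $a$ is $K^p$.
Since $r\delta=1$, the morphism $\delta$ is injective on all homotopy
presheaves. We have to show that it is locally surjective on $\pi_k$ for
$0\leq k<n$.

If $k=0$, take a vertex $(a,a_1,\ldots,a_p)$ of $N_p(X)$. By the claim, each
$a_i$ is locally joined to $a$ within $K$. So the vertex is locally joined to
$\delta a$.

If $k\geq1$, take $z\in\pi_k(N_p(X),\delta a)$. The element
$z\cdot(\delta_*r_*z)^{-1}$ is killed by $r_*$, so it comes from
$\pi_k(K(X),a)^p$. By the claim it is locally trivial. Thus locally
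$z=\delta_*r_*z$.
\eop

\subnumero{Proof of Proposition \ref{finite} and Theorem \ref{main}}

We prove the proposition for all $f$ at once, by induction on $n$. For $n=-1$
there is nothing to prove, so let $n\geq0$.

Factor $f$ through its mapping path space $A':=A\times_BB^{\Delta[1]}$. Over
each object, $A\to A'$ is a weak equivalence of Kan complexes and $A'\to B$ is
a Kan fibration. The morphism $A'\to B$ is still locally $n$-connected.
Indeed, any vertex of $A'(X)$ is joined by an edge to a vertex of $A(X)$, and
the restrictions of this edge identify the homotopy presheaves at the two base
points. By (L2) we may therefore assume that $f$ is a Kan fibration over each
object.

View $L(A)$ as a constant simplicial object. The diagonals embed it in
$L(N_{\cdot})$ by (L1), and $L(f)$ is the composite
$$
L(A)\longrightarrow\diag L(N_{\cdot})\longrightarrow L(B).
$$
The second arrow is a weak equivalence, by Lemma \ref{mainLemma}(a) and
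Corollary \ref{cech}. As for the first, $L(A)\to L(N_p)$ is the identity for
$p=0$. For $p\geq1$ it is $(n-1)$-connected, by Lemma \ref{mainLemma}(b) and
the inductive hypothesis. By Lemma \ref{gain} the first arrow is
$n$-connected. This proves the proposition.

If $G\to G'$ is an Illusie weak equivalence, then $\Sing G\to\Sing G'$ is
locally $n$-connected for every $n$. So $L(\Sing G)\to L(\Sing G')$ is
$n$-connected for every $n$, which means that it is a weak equivalence. The
theorem follows from (\ref{compare}).
\eop

\numero{An application}

Descent for hypercovers, which is an intermediate step in the approach of
\cite{DI,DHI}, here comes out as a consequence.

\begin{corollary}
Let $F$ satisfy covariant descent. Let $H\to h_X$ be a morphism of simplicial
presheaves such that each $H_q=\coprod_ih_{X_{q,i}}$ is a disjoint union of
representables and $|H|\to h_X$ is an Illusie weak equivalence. Then
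$$
\big\|\,q\mapsto{\textstyle\coprod_i}F(X_{q,i})\,\big\|\longrightarrow F(X)
$$
is a weak equivalence.
\end{corollary}
{\em Proof:}
For $Y\in\Xx$ there is a natural map $L(h_Y)\to\Sing F(Y)$. In singular degree
$m$, the bisimplicial set defining $L(h_Y)$ is the nerve of the category of
pairs $(U\to Y,\ x\in\Sing_mF(U))$. The part lying over $y\in\Sing_mF(Y)$ has
the final object $(1_Y,y)$. So the map is a weak equivalence by the
realization lemma. By (L1) and (\ref{fat}), the map in the statement is then
weakly equivalent to $L(H)\to L(h_X)$. This is a weak equivalence by Theorem
\ref{main}, using (\ref{compare}) and applying (L2) to $H\to\Sing|H|$.
\eop

\end{document}
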